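\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\whp}{\textbf{whp}}

\title{A short proof of the thresholds for avoiding\\ small subgraphs in Achlioptas processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Achlioptas process with parameter $r$, a player builds a graph on $n$ vertices by keeping one out of $r$ random edges in each round. Krivelevich, Loh, and Sudakov found how long the player can avoid a cycle $C_t$, a clique $K_t$, or a complete bipartite graph $K_{t,t}$. Later, M\"utze, Sp\"ohel, and Thomas treated every fixed graph. Both proofs are long.

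We give a short, self-contained proof of the theorem of Krivelevich, Loh, and Sudakov. Its only tools are the inequalities of Markov, Chebyshev, and Cauchy--Schwarz. The probabilistic part works for every fixed graph, and the explicit exponents follow from it with no exceptional values of $t$ or $r$.
\end{abstract}

\section{Introduction}

When random edges are added one by one to the empty graph on $n$ vertices, a given graph $H$ typically first appears after about $n^{2-1/d}$ steps, where $d$ is the largest ratio of edges to vertices in a subgraph of $H$. This was shown by Erd\H{o}s and R\'enyi \cite{ER} for balanced graphs, and by Bollob\'as \cite{B} in general.

Achlioptas proposed to give the process a little freedom, by offering two random edges at a time and letting a player keep one. Bohman and Frieze \cite{BF} proved that the player can then postpone the giant component, and Spencer and Wormald \cite{SW} analyzed a wide class of rules for doing so. For the giant component, the gain is a constant factor. Krivelevich, Loh, and Sudakov \cite{KLS} showed that for a fixed subgraph it can be a power of $n$.

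We work in their model. Fix an integer $r \geq 2$. In each round of the \emph{Achlioptas process with parameter $r$}, the player is offered $r$ pairs of vertices, drawn independently and uniformly from the pairs that are not yet edges. He must turn one of them into an edge, without knowing the later offers, and he loses when his graph contains a copy of $H$. A function $m^*(n)$ is a \emph{threshold for avoiding $H$}\/ if some strategy survives $m$ rounds \whp\ whenever $m \ll m^*$, while every strategy loses within $m$ rounds \whp\ whenever $m \gg m^*$. As usual, \whp\ means with probability tending to 1, and $f \ll g$ means $f/g \to 0$. Our goal is a simple proof of the main result of \cite{KLS}.

\begin{theorem}
\label{thm:main}
Fix $r \geq 2$. For each graph $H$ below, the threshold for avoiding $H$ in the Achlioptas process with parameter $r$ is $n^{2-\theta}$.
\begin{description}
\item[(i)] $H = C_t$ with $t \geq 3$, where $\theta = \frac{(t-2)r+2}{(t-1)r+1}$.
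\item[(ii)] $H = K_t$ with $t \geq 4$, where
\[
s = \lfloor \log_r [(r-1)t+1] \rfloor, \qquad
\theta = \frac{r^s(t-2)+2}{r^s\left[\binom{t}{2}-s\right] + \frac{r^s-1}{r-1}}.
\]
\item[(iii)] $H = K_{t,t}$ with $t \geq 3$, where
\[
s = \lfloor \log_r [(r-1)t+1] \rfloor, \qquad
\theta = \frac{r^s(2t-2)+2}{r^s(t^2-s) + \frac{r^s-1}{r-1}}.
\]
\end{description}
\end{theorem}

\noindent \textbf{Remark.}\, As in \cite{KLS}, the strategy that reaches the threshold is deterministic, and the upper bound holds for randomized strategies too.

\vspace{4mm}

The proof in \cite{KLS} bounds, for all pairs of vertices simultaneously, the number of partial copies of $H$ that the pair would extend. It needs polynomial concentration, extremal counting results, and a long series of balancedness inequalities. It also has separate arguments for $K_4$ with $r=3$, and for the two parities of $t$ in $K_{t,t}$.

M\"utze, Sp\"ohel, and Thomas \cite{MST} determined the threshold for every $H$, in the variant where no pair is offered twice. They keep track of the rejected edges as well as the chosen ones. Their lower bound rests on a deterministic lemma, which says that a defeat leaves behind one of finitely many unlikely configurations of offered edges. Proving it requires control over all the ways in which the parts of such a configuration can overlap. Their upper bound counts copies of a recursively built configuration of the same kind. Gugelmann and Sp\"ohel \cite{GS} carried this method over to vertex games. A closely related coloring game was studied in \cite{MMS, PST}.

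We borrow from both proofs. From \cite{KLS} we take the division of time into phases, each of which adds one edge of $H$ through rounds in which all $r$ offers are bad. From \cite{MST} we take the use of edge orderings, and our recursion and strategy are variants of theirs. The savings come from the analysis, which never considers more than two overlapping copies of $H$.

For the lower bound, we halt the process as soon as dangerous pairs of some type become too numerous. A single first moment estimate then shows that it is unlikely to halt. This is in the spirit of the layered induction of Azar, Broder, Karlin, and Upfal \cite{ABKU}. For the upper bound, we count only edges that the player was \emph{forced}\/ to take. A given pair is forced on him with small probability however he plays, so one second moment estimate serves for all phases.

The next section fixes notation and records two elementary lemmas. Section \ref{sec:warm-up} motivates the recursion with the example of $K_4$, and Section \ref{sec:general} proves that it gives the threshold for every $H$. We solve the recursion in Section \ref{sec:solve}, and deduce Theorem \ref{thm:main} in Sections \ref{sec:cycles} and \ref{sec:cliques}. We end with a few remarks.

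\section{Preliminaries}

\subsection{Notation and terminology}

The forbidden graph $H$ has vertex set $V$, with $v$ vertices and $e \geq 1$ edges. The process runs on $[n] = \{1, \ldots, n\}$, and a \emph{pair}\/ is a two-element subset of $[n]$. We regard an edge $f$ of $H$ as a two-element subset of $V$, so an injection $\phi : V \to [n]$ sends it to a pair $\phi(f)$. The \emph{history}\/ at a given time consists of all offers and choices made so far. Throughout, $n$ is large, and constants hidden in $O(\cdot)$ depend only on $H$ and $r$.

We also use the standard notion of order of magnitude in probability. Let $X = X(n) \geq 0$ be random, and let $a = a(n) > 0$ be deterministic. We write $X \lesssim a$ if for every $\delta > 0$ there is a constant $C$ such that $\pr{X > Ca} \leq \delta$ for all large $n$. We write $X \gtrsim a$ if for every $\delta > 0$ there is a constant $c > 0$ such that $\pr{X < ca} \leq \delta$ for all large $n$. By the union bound, finitely many such estimates can be multiplied and divided like ordinary inequalities. Note that $X \gtrsim a$ implies $X > 0$ \whp.

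\subsection{Probabilistic tools}

\begin{lemma} \mbox{}
\label{lem:moments}
\begin{description}
\item[(i)] If $\E X = O(a)$, then $X \lesssim a$.
\item[(ii)] Suppose that, given the history at some time, $Z$ is binomial with mean $Y$. If $Y \gtrsim a$ and $a \to \infty$, then $Z \gtrsim a$.
\end{description}
\end{lemma}

\noindent {\bf Proof.}\, Part (i) is Markov's inequality. For (ii), Chebyshev's inequality bounds the conditional probability of $Z < Y/2$ by $4/Y$. Hence $\pr{Z < ca/2} \leq \pr{Y < ca} + 4/(ca)$. \hfill $\Box$

\vspace{4mm}

The next observation drives both the lower and the upper bound.

\begin{lemma}
\label{lem:round}
Suppose that the $r$ offers in a round are independent and uniform on a set of at least $n^2/3$ pairs. Let $P$ be a set of $O(qn^2)$ pairs and let $g$ be a pair, both fixed before the round. Then all offers lie in $P$ with probability $O(q^r)$. The probability that all offers lie in $P$ and the player chooses $g$ is $O(q^{r-1}/n^2)$.
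\end{lemma}

\noindent {\bf Proof.}\, Each offer lies in $P$ with probability $O(q)$, and equals $g$ with probability at most $3/n^2$. The second event requires one offer to equal $g$ and the other $r-1$ to lie in $P$. \hfill $\Box$

\section{Warm-up}
\label{sec:warm-up}

This section is informal, and no proof depends on it. Take $H = K_4$ and $r = 2$, and play $m = pn^2$ rounds, with $p$ somewhat below $n^{-1/2}$. Think of $K_4$ as a 4-cycle whose diagonals are added as the fifth and sixth edges.

A typical pair closes many 4-cycles, so choice is of little help against them, and about $n^4p^4$ will appear. Their diagonals make up only a fraction $q_5 = n^2p^4$ of all pairs. A sensible player takes a given diagonal only if the other offer is as bad, so he takes it with probability about $p_5 = pq_5$ instead of $p$. This leaves about $n^4p^4p_5$ copies of $K_4$ with one edge missing. The fraction of losing pairs is therefore $q_6 = n^2p^4p_5 = n^4p^9$. The game ends when both offers are losing, which should happen once $mq_6^2 = n^{10}p^{19}$ reaches 1. This gives $m = n^{28/19}$, in agreement with Theorem \ref{thm:main}.

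For a general graph, a pair can serve as the $j$-th edge only if it can do so in every subgraph containing that edge. We will therefore define $q_j$ as a minimum over subgraphs.

\section{The general argument}
\label{sec:general}

\subsection{Parameters}

Let $0 < p \leq 1$, and let $\pi = (f_1, \ldots, f_e)$ be an ordering of the edges of $H$. For $U \subseteq V$ and $j = 1, \ldots, e$, define recursively
\begin{equation}
\label{eq:recursion}
\mu_j(U) = n^{|U|-2} \prod_{i<j,\ f_i \subseteq U} p_i, \qquad
q_j = \min_{f_j \subseteq U \subseteq V} \mu_j(U), \qquad
p_j = p\, q_j^{r-1}.
\end{equation}
The choice $U = f_j$ shows that $q_j \leq 1$, and so $p_j \leq p$. By induction, all these quantities are nondecreasing in $p$. We write $q_j^\pi$ when the ordering needs to be shown, and set
\[
Q(p) = \max_\pi \min_j q_j^\pi.
\]
For $p = n^{-\theta}$, the quantity $n^2 p\, Q(p)^r$ is a power of $n$ whose exponent does not depend on $n$. This exponent is continuous and strictly decreasing in $\theta \geq 0$. It equals 2 at $\theta = 0$, and is at most 0 at $\theta = 2$. So there is a unique $\theta = \theta(H,r) > 0$ such that
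\begin{equation}
\label{eq:critical}
n^2 p\, Q(p)^r = 1 \qquad \text{for } p = n^{-\theta}.
\end{equation}
The following is our form of the general theorem of \cite{MST}.

\begin{theorem}
\label{thm:general}
For every graph $H$ with at least one edge and every $r \geq 2$, the threshold for avoiding $H$ is $n^{2-\theta}$, where $\theta = \theta(H,r)$.
\end{theorem}

\subsection{Lower bound}

Evaluate all parameters at $p = n^{-\theta}$, and let $m = \ep n^2 p$ with $\ep \to 0$.

At any time, say that a pair $g$ has \emph{type}\/ $(\pi, j)$ if there is an injection $\phi : V \to [n]$ such that $\phi(f_j) = g$, and $\phi(f_1), \ldots, \phi(f_{j-1})$ have already been chosen, in this order. A pair may have several types, and it always has type $(\pi, 1)$. Its \emph{safety}\/ is the least $q_j^\pi$ among its types. The strategy is to choose an offer of greatest safety, taking the first one in case of a tie. We \emph{label}\/ the new edge with the safety it had when it was offered.

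For the analysis, halt the process as soon as some type $(\pi,j)$ is held by more than $q_j^\pi n^2$ pairs. No edges are added after that. There are $O(1)$ types, so every round that is played begins with $O(qn^2)$ pairs of safety at most $q$, for each $q$. The chosen edge gets a label at most $q$ only if all offers are among those pairs. By Lemma \ref{lem:round}, in each of the first $m$ rounds, and given any history,
\begin{align}
\pr{\text{some pair is chosen with label} \leq q} &= O(q^r), \label{eq:some}\\
\pr{\text{a given pair is chosen with label} \leq q} &= O(q^{r-1}/n^2). \label{eq:given}
\end{align}
The lower bound follows from two claims about these $m$ rounds.
\begin{description}
\item[(i)] The process halts with probability $O(\ep)$.
\item[(ii)] The halted process creates a copy of $H$ with probability $O(\ep)$.
\end{description}

\noindent {\bf Proof of (i).}\, Fix a type $(\pi, j)$, and let $Y$ be the number of pairs that have this type at the end. It is enough to show that $\pr{Y > q_j n^2} = O(\ep)$. This is trivial if $q_j = 1$, so suppose that $q_j < 1$, and let $U$ attain the minimum in \eqref{eq:recursion}. Since $\mu_j(U) < 1$, the set $I = \{i < j : f_i \subseteq U\}$ is nonempty.

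If $\phi$ witnesses that $g$ has type $(\pi,j)$, then each $\phi(f_i)$ with $i < j$ had type $(\pi,i)$ when it was chosen, so its label is at most $q_i$. Also, the restriction of $\phi$ to $U$ determines $g$. Hence $Y$ is at most the number of injections $\psi : U \to [n]$ such that, for each $i \in I$, the pair $\psi(f_i)$ is an edge with label at most $q_i$. These edges are chosen in distinct rounds. Summing over $\psi$ and over the rounds, we get from \eqref{eq:given} that
\[
\E Y = O\Big( n^{|U|} \prod_{i \in I} \frac{m q_i^{r-1}}{n^2} \Big)
= O\Big( n^{|U|} \prod_{i \in I} \ep p_i \Big)
= O(\ep\, q_j n^2).
\]
Markov's inequality proves the claim. \hfill $\Box$

\vspace{2mm}

\noindent {\bf Proof of (ii).}\, Suppose that a copy of $H$ is created, and let $\pi$ be the order in which its edges were chosen. For every $j$, its $j$-th edge has label at most $q_j^\pi$. So one of its edges has label at most $Q(p)$. By \eqref{eq:some} and \eqref{eq:critical}, such a label occurs with probability $O(m\, Q(p)^r) = O(\ep)$. \hfill $\Box$

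\subsection{Upper bound}

Let $m \gg n^{2-\theta}$, with $em \leq \binom{n}{2}$. Since $e$ is a constant, it suffices to show that every strategy loses within $em$ rounds \whp. Fix an ordering that attains $Q(n^{-\theta})$, but now evaluate its parameters at $p = m/n^2$. By monotonicity and \eqref{eq:critical}, for every $j$,
\begin{equation}
\label{eq:large}
q_j n^2 \ \geq\ m q_j^r \ \geq\ m\, Q(n^{-\theta})^r \ =\ m/n^{2-\theta} \ \to\ \infty.
\end{equation}

We may assume that the offers are uniform over all $\binom{n}{2}$ pairs, and that choosing an existing edge leaves the graph unchanged. This only helps the player. Indeed, he can take an existing edge whenever one is offered, and follow his old strategy in the other rounds, which form a run of the original process.

Divide the rounds into $e$ phases of length $m$. At the start of phase $j$ we will specify a set $P_j$ of at most $q_j n^2$ pairs, depending on the history. Call a round of this phase \emph{forced}\/ if all its offers lie in $P_j$. Let $c_j(g)$ be the number of forced rounds of phase $j$ in which $g$ is chosen.

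By Lemma \ref{lem:round}, each round of the phase contributes to $c_j(g)$ with conditional probability $O(q_j^{r-1}/n^2) = O(p_j/m)$. No round contributes to two different pairs. Summing over rounds and over pairs of rounds, and using $p_j \leq 1$, we obtain
\begin{equation}
\label{eq:c}
\E\, c_j(g) = O(p_j), \qquad
\E\, c_j(g)^2 = O(p_j), \qquad
\E\, c_j(g) c_j(g') = O(p_j^2) \quad (g \neq g').
\end{equation}
These bounds hold given any history before phase $j$, so bounds for different phases may be multiplied.

For $1 \leq j \leq e+1$, give each injection $\phi : V \to [n]$ the weight $\prod_{i<j} c_i(\phi(f_i))$, and let $W_j$ be the total weight. If $W_{e+1} > 0$, then the player has lost. For $j \leq e$, let $w_j(g)$ be the part of $W_j$ that comes from injections with $\phi(f_j) = g$. Thus
\[
W_j = \sum_g w_j(g), \qquad W_{j+1} = \sum_g w_j(g)\, c_j(g).
\]
The function $w_j$ is known at the start of phase $j$. Let $S_j = \{g : w_j(g) > 0\}$, and call $g \in S_j$ \emph{heavy}\/ if $w_j(g) \geq W_j/(2|S_j|)$. We take $P_j$ to be the set of heavy pairs, cut down arbitrarily to size $\lfloor q_j n^2 \rfloor$ if it is larger.

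Put $a_j = n^v \prod_{i<j} p_i$. We prove three claims for each $j \leq e$.
\begin{description}
\item[(i)] $|S_j| \lesssim q_j n^2$.
\item[(ii)] $\sum_g w_j(g)^2 \lesssim a_j^2/(q_j n^2)$.
\item[(iii)] If $W_j \gtrsim a_j$, then $W_{j+1} \gtrsim a_{j+1}$.
\end{description}
Since $W_1 = (1+o(1))n^v$ and $a_1 = n^v$, claim (iii) gives $W_{e+1} \gtrsim a_{e+1}$. Hence $W_{e+1} > 0$ \whp, and Theorem \ref{thm:general} follows.

\vspace{2mm}

\noindent {\bf Proof of (i).}\, Let $U$ attain the minimum in \eqref{eq:recursion}. Every $g \in S_j$ equals $\psi(f_j)$ for some injection $\psi : U \to [n]$ with $\prod_{i<j,\, f_i \subseteq U} c_i(\psi(f_i)) \geq 1$. Summing the expectation of this product over $\psi$, we get from \eqref{eq:c} that $\E |S_j| = O(n^2 \mu_j(U)) = O(q_j n^2)$. Now apply Lemma \ref{lem:moments}(i). \hfill $\Box$

\vspace{2mm}

\noindent {\bf Proof of (ii).}\, We have
\[
\sum_g w_j(g)^2 = \sum_{\phi(f_j) = \psi(f_j)}\ \prod_{i<j} c_i(\phi(f_i))\, c_i(\psi(f_i)),
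\]
where $\phi$ and $\psi$ run over injections $V \to [n]$. Group the terms by the set $U = \{u \in V : \phi(u) \in \psi(V)\}$, which contains $f_j$. There are $O(n^{2v-|U|})$ terms with a given $U$, and in each of them $\phi(f_i) \neq \psi(f_i)$ unless $f_i \subseteq U$. By \eqref{eq:c}, the expected sum of these terms is
\[
O\Big( n^{2v-|U|} \prod_{i<j,\ f_i \subseteq U} p_i \prod_{i<j,\ f_i \not\subseteq U} p_i^2 \Big)
= O\Big( \frac{a_j^2}{n^2 \mu_j(U)} \Big).
\]
There are $O(1)$ sets $U$, and each has $\mu_j(U) \geq q_j$. Lemma \ref{lem:moments}(i) gives the claim. \hfill $\Box$

\vspace{2mm}

\noindent {\bf Proof of (iii).}\, By assumption, $S_j$ is nonempty \whp. The pairs that are not heavy carry at most half of $W_j$. By Cauchy--Schwarz and (ii), the number of heavy pairs is therefore at least
\[
\frac{(W_j/2)^2}{\sum_g w_j(g)^2} \gtrsim q_j n^2.
\]
Since $q_j n^2 \to \infty$, it follows that $|P_j| \gtrsim q_j n^2$. Given the history before phase $j$, the number $Z$ of forced rounds in this phase is binomial with mean $m \big(|P_j|/\binom{n}{2}\big)^r \gtrsim m q_j^r$. By \eqref{eq:large} and Lemma \ref{lem:moments}(ii), $Z \gtrsim m q_j^r$. Every forced round selects a heavy pair, so (i) yields
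\[
W_{j+1} \ \geq\ Z \cdot \frac{W_j}{2|S_j|} \ \gtrsim\ m q_j^r \cdot \frac{a_j}{q_j n^2} \ =\ p_j a_j \ =\ a_{j+1},
\]
as claimed. \hfill $\Box$

\section{Solving the recursion}
\label{sec:solve}

It remains to compute $\theta(H,r)$. For the graphs in Theorem \ref{thm:main}, there is an ordering in which the minimum in \eqref{eq:recursion} is attained at $U = V$ for the last $s$ edges, and at $U = f_j$ for all earlier ones. The following standard notion will guarantee this. Write $e_F(U)$ for the number of edges of $F$ inside $U$.

\begin{definition}
A graph $F$ with $v \geq 3$ vertices and $e(F)$ edges is \textbf{2-balanced} if every set $U$ of at least two vertices satisfies
\[
e_F(U) - 1 \leq \lambda\, (e(F) - 1), \qquad \text{where } \lambda = \lambda(U) = \frac{|U|-2}{v-2}.
\]
\end{definition}

Let $\sigma_k = 1 + r + \cdots + r^{k-1} = \frac{r^k-1}{r-1}$.

\begin{lemma}
\label{lem:solve}
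Let $v \geq 3$ and $1 \leq s < e$. Suppose that:
\begin{description}
\item[(a)] $(v-2)\sigma_s \leq 2(e-s)$ and $2(e-s-1) \leq (v-2)\sigma_{s+1}$;
\item[(b)] $H$ has a set $M$ of $s$ edges such that the spanning subgraph $H - M'$ is 2-balanced for every $M' \subseteq M$.
\end{description}
Then
\[
\theta(H,r) = \frac{r^s(v-2)+2}{r^s(e-s)+\sigma_s}.
\]
\end{lemma}

\noindent {\bf Proof.}\, Let $\theta$ be this fraction and $D$ its denominator. Put $b = e-s$, $p = n^{-\theta}$, and $x = n^{v-2}p^b$. Then
\[
\log_n x = \frac{(v-2)\sigma_s - 2b}{D}, \qquad
\log_n \frac{x}{p} = \frac{(v-2)\sigma_{s+1} - 2(b-1)}{D},
\]
so (a) says exactly that $p \leq x \leq 1$. Define a nonincreasing sequence by
\[
y_1 = \cdots = y_b = 1, \qquad y_{b+1} = x, \qquad y_{j+1} = p\, y_j^r \quad (j > b).
\]
Note that $y_j = x \prod_{b<i<j} (p\, y_i^{r-1})$ for $j > b$. The choice of $\theta$ gives $p\, y_e^r = y_{e+1} = p^{\sigma_s} x^{r^s} = n^{-2}$. In view of \eqref{eq:critical}, we only need to show that $Q(p) = y_e$.

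Every ordering has $q_j \leq y_j$. This is clear for $j \leq b$. For $j > b$, induction gives $q_j \leq \mu_j(V) \leq x \prod_{b<i<j} (p\, y_i^{r-1}) = y_j$. Hence $Q(p) \leq y_e$.

Now take an ordering in which the edges of $M$ come last. We show by induction that $q_j = y_j$, which gives $Q(p) \geq y_e$. Let $f_j \subseteq U \subseteq V$ and $\lambda = \lambda(U) \in [0,1]$. We must check that $\mu_j(U) \geq y_j$.

If $j \leq b$, we use that $H - M$ is 2-balanced. Apart from $f_j$, it has at most $\lambda(b-1)$ edges inside $U$, so
\[
\mu_j(U) \geq n^{\lambda(v-2)} p^{\lambda(b-1)} = (x/p)^\lambda \geq 1 = y_j.
\]
If $j > b$, we use that $(H - M) + f_j$ is 2-balanced. It follows that $H - M$ has at most $\lambda b$ edges inside $U$. Since every $p_i \leq 1$,
\[
\mu_j(U) \geq n^{\lambda(v-2)} p^{\lambda b} \prod_{b<i<j} p_i
= x^\lambda \prod_{b<i<j} p_i \geq x \prod_{b<i<j} p_i = y_j.
\]
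This completes the induction. \hfill $\Box$

\section{Avoiding cycles}
\label{sec:cycles}

\noindent {\bf Proof of Theorem \ref{thm:main}(i).}\, We apply Lemma \ref{lem:solve} with $v = e = t$ and $s = 1$. Condition (a) reads $t-2 \leq 2(t-1)$ and $2(t-2) \leq (t-2)(r+1)$, and both are true.

For (b), let $F$ be the cycle or the path on $t$ vertices, so that $e(F) - 1 \geq t-2$. A proper subset $U$ of at least two vertices spans a forest, and hence $e_F(U) - 1 \leq |U| - 2 \leq \lambda(e(F)-1)$. For $U = V$ the required inequality is an identity. Thus $\theta(C_t,r) = \frac{r(t-2)+2}{r(t-1)+1}$, and Theorem \ref{thm:general} finishes the proof. \hfill $\Box$

\section{Avoiding $\boldsymbol{K_t}$ and $\boldsymbol{K_{t,t}}$}
\label{sec:cliques}

In this section, $H$ is $K_t$ with $t \geq 4$ or $K_{t,t}$ with $t \geq 3$. The two families can be treated together, by taking $M$ to be a matching.

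\begin{lemma}
\label{lem:matching}
For every matching $M'$ in $H$, possibly empty, the graph $H - M'$ is 2-balanced.
\end{lemma}

\noindent {\bf Proof.}\, Let $|U| = u \geq 2$ and $\lambda = \lambda(U)$. For $K_t$, we have $e_H(U) - 1 = (u-2)(u+1)/2$. For $K_{t,t}$, we have $e_H(U) - 1 \leq (u-2)(u+2)/4$, with equality when $U = V$. So $e_H(U) - 1$ falls short of $\lambda(e-1)$ by at least $(u-2)(v-u)/2$ in the first case, and by at least $(u-2)(v-u)/4$ in the second. As $v - 2 \geq 2$ in the first case and $v - 2 \geq 4$ in the second, both give
\[
e_H(U) - 1 \leq \lambda(e-1) - \lambda(v-u).
\]
Let $\ell$ be the number of edges of $M'$ inside $U$. Each vertex outside $U$ meets at most one edge of $M'$, so $\ell \geq \lambda \ell \geq \lambda\big(|M'| - (v-u)\big)$. Subtracting, we obtain $e_H(U) - \ell - 1 \leq \lambda(e - |M'| - 1)$, as required. \hfill $\Box$

\vspace{4mm}

\noindent {\bf Proof of Theorem \ref{thm:main}(ii) and (iii).}\, The definition of $s$ says that $\sigma_s \leq t < \sigma_{s+1}$. In particular, $s \geq 1$. We also have $2s \leq v$. This is clear for $s \leq 2$, and for $s \geq 3$ it follows from $2s \leq 2^s - 1 \leq \sigma_s \leq t$. Hence $s < e$, and $H$ contains a matching $M$ with $s$ edges. By Lemma \ref{lem:matching}, it satisfies condition (b) of Lemma \ref{lem:solve}.

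Both families satisfy the identity
\begin{equation}
\label{eq:identity}
2(e-1) = (t+1)(v-2).
\end{equation}
Condition (a) now follows, since
\[
2(e-s) = t(v-2) + (v - 2s) \geq (v-2)\sigma_s, \qquad
2(e-s-1) \leq (t+1)(v-2) \leq (v-2)\sigma_{s+1}.
\]
Substituting $(v,e) = \big(t, \binom{t}{2}\big)$ and $(v,e) = (2t, t^2)$ in Lemma \ref{lem:solve} gives the stated exponents, and Theorem \ref{thm:general} finishes the proof. \hfill $\Box$

\section{Concluding remarks}

\begin{itemize}
\item Identity \eqref{eq:identity} explains why the same parameter $s$ occurs for $K_t$ and $K_{t,t}$: both graphs have $\frac{e-1}{v-2} = \frac{t+1}{2}$.

\item For $K_4$ with $r = 3$, the number $x$ in the proof of Lemma \ref{lem:solve} equals 1. This is why that case needs its own argument in \cite{KLS}, where the expected numbers of extensions must be positive or negative powers of $n$. The moment estimates used here need no such gap.

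\item In the coloring game of \cite{MMS, PST}, the $r$ offered edges receive $r$ different colors, and the player must avoid $H$ in every color. For some graphs its threshold is strictly smaller than the one studied here \cite{GS}. It would be interesting to know whether a variant of \eqref{eq:recursion} gives that threshold for every $H$.
\end{itemize}

\end{document}
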